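\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}

\begin{document}

\title{Metastability for Quasi-Linear Parabolic Equations with a Drift That Depends on the Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quasi-linear parabolic equations with small diffusion, at exponentially large times, when both the drift and the diffusion matrix depend on the solution. The regions where the solution is nearly constant are then separated by stationary shocks and rarefaction waves, and the quasi-potentials of the frozen linear problems no longer give the transition times. Under a hyperbolicity assumption, in any dimension and for any number of equilibria, we find the exponents that replace them and reduce the equation to a finite-dimensional recursion. For two equilibria we obtain the limit of the solution and the metastable distributions.
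\end{abstract}

{2020 Mathematics Subject Classification Numbers: 60F10, 35K59, 35B25, 35L67.}

{Keywords: Metastability, Nonlinear Perturbations, Stationary Shocks.}

\section{Introduction}

Let a vector field $b$ in $\R^d$ have asymptotically stable equilibria $O_1,\dots,O_n$, and perturb the system $\dot x=b(x)$ by a white noise of size $\e$. The perturbed process moves between the equilibria at times of order
\[
T^\e(\lambda)=\exp(\lambda/\e^2).
\]
The order of the transitions, and the values of $\lambda$ at which they occur, are determined by the quasi-potentials $V_{ij}$ through the hierarchy of cycles \cite{F77,FW}. This also describes the corresponding linear parabolic equation; see \cite{LLS} for recent sharp results.

We are concerned with the quasi-linear problem
\begin{equation}\label{pde}
\frac{\partial u^\e}{\partial t}=\frac{\e^2}{2}\sum_{i,j=1}^d a_{ij}(x,u^\e)\frac{\partial^2u^\e}{\partial x_i\partial x_j}+b(x,u^\e)\cdot\nabla u^\e,\qquad u^\e(0,x)=g(x).
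\end{equation}
For $b=b(x)$ its theory is due to Freidlin and Koralov, who treated one equilibrium in a bounded domain in \cite{FK1} and several equilibria in \cite{FK2}. The solution is close to a constant $c_i$ in the basin of $O_i$. This constant evolves at a rate given by the quasi-potentials $V_{ij}(c_i)$ of the linear problem with coefficients frozen at $u=c_i$, and metastable states turn into metastable distributions. Koralov and Tcheuko \cite{KT} followed the changes of the hierarchy of cycles with $\lambda$. Ishii and Souganidis \cite{IS1,IS2} treated one equilibrium by PDE methods.

In the main results of these papers the drift is independent of the solution. A drift $b(x,u)$ is mentioned in \cite{FK2} as a possibility, under additional assumptions that are not specified there. Exponentially slow motion is also known for viscous conservation laws on an interval \cite{KK,MS}, where a single shock moves between prescribed boundary values.

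Here we treat the drift $b(x,u)$, and it turns out that freezing the coefficients gives a wrong answer. The limiting equation $u_t=b(x,u)\cdot\nabla u$ is now nonlinear, and the regions where $u^\e\approx c_i$ need not be the basins of the frozen fields. They may be bounded by shocks. To see where a shock can stand, substitute $u=q(p\cdot x/\e^2)$ in (\ref{pde}), keeping $x$ fixed in the coefficients. This gives $q''=-2h(x,p,q)q'$, where
\begin{equation}\label{h}
h(x,p,c)=\frac{b(x,c)\cdot p}{p\cdot a(x,c)p}.
\end{equation}
A layer with normal $p$ can therefore join the values $c$ and $c'$ only if $\int_c^{c'}h(x,p,z)\,dz=0$. This condition involves all the intermediate values of the solution. Its weight depends on the diffusion matrix and on the direction $p$, so in general it is outside the theory of entropy solutions.

We prove that the solution has a unique limiting profile near each pass between two basins (Theorem~\ref{tprofile}). The quasi-potential from $O_i$ to the edge of this profile defines an exponent $M_{ij}(c_i,c_j)$. It depends on \emph{both} values, it equals $V_{ij}(c_i)$ when $c_j=c_i$, and it can only decrease as $c_j$ moves away from $c_i$. Our main result, Theorem~\ref{tmain}, says that on all exponential time scales (\ref{pde}) is governed by the system
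\begin{equation}\label{ode}
\dot c_i=\sum_{j\ne i}\exp\bigl(-M_{ij}(c_i,c_j)/\e^2\bigr)(c_j-c_i),\qquad 1\le i\le n.
\end{equation}
More precisely, $u^\e$ lies between two Euler schemes for (\ref{ode}) whose exponents are changed by an arbitrarily small amount. The dimension and the number of equilibria are arbitrary, the equilibria may move with $u$, and the hierarchy of cycles may change. For $n=2$ we deduce the limit of $u^\e(T^\e(\lambda),x)$ and the metastable distributions. In an explicit example the solution tends to $0$, whereas the frozen quasi-potentials predict $1$.

We assume that the stable equilibria do not bifurcate over the range of $g$, and that the cheapest transitions go through regions where the drift is hyperbolic. The second assumption is not made in \cite{FK2}. We verify our assumptions for data of small oscillation and Morse--Smale drifts whose optimal exits are simple saddles, and in examples with large data. For $n\ge3$ we prove the reduction to (\ref{ode}), but we do not classify the limits of that system.

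Several ideas are borrowed. Freezing the coefficients while the solution stays in a narrow band comes from \cite{FK1,FK2}, and the Harnack inequality was used to control oscillations in \cite{IS2}. Our notion of a stationary solution is a weighted form of Oleinik's condition \cite{Ol}, close to Giga's proper viscosity solutions \cite{Gi}. We pass to the limit by the method of Barles and Perthame \cite{BP}.

Section~\ref{sproc} contains the estimates for the diffusion process. The profiles and the exponents are constructed in Section~\ref{sprof}. The general result is proved in Section~\ref{sgen} and applied to two equilibria in Section~\ref{stwo}. Section~\ref{sex} contains the examples.

\section{Notations. Estimates for the Diffusion Process}\label{sproc}

Let $a$ and $b$ be bounded and Lipschitz continuous on $\R^d\times\R$, with $a$ uniformly positive definite. Let $g$ be continuous with values in a compact interval $I$. Let $u^\e$ be a bounded classical solution of (\ref{pde}) (see \cite{LSU}); it takes values in $I$. With $\sigma=a^{1/2}$, denote by $\PP_{t,x}$ the law of the process
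\[
dX_s=b(X_s,Y_s)ds+\e\sigma(X_s,Y_s)dW_s,\quad Y_s=u^\e(t-s,X_s),\quad X_0=x,\quad 0\le s\le t.
\]
By the It\^o formula, $Y$ is a continuous martingale with $Y_t=g(X_t)$. The frozen quasi-potential is
\[
V_c(x,y)=\inf\frac12\int_0^T(\dot\varphi-b(\varphi,c))\cdot a^{-1}(\varphi,c)(\dot\varphi-b(\varphi,c))\,ds,
\]
where the infimum is over $T$ and over paths from $x$ to $y$. It is Lipschitz continuous in $(x,y)$, uniformly in $c$. We put $V_c(x,E)=\inf_{y\in E}V_c(x,y)$, with $\inf\emptyset=\infty$.

A \emph{controlled trajectory} is a solution of $\dot\varphi\in\mathrm{conv}\{b(\varphi,c):c\in I\}$. A compact set is a \emph{trap} if every controlled trajectory that starts in it lies in its interior at all positive times.

\medskip\noindent{\bf Assumption A.} There are $\mu>0$, an integer $N$ and traps $K_1,\dots,K_n$ such that the following holds for all $c\in I$. We have $x\cdot b(x,c)\le-\mu|x|$ for $|x|\ge1/\mu$. The field $b(\cdot,c)$ has at most $N$ equilibria, and each of its trajectories converges to one of them. There are distinct asymptotically stable equilibria $O_i(c)\in K_i$ whose basins $D_i(c)$ contain $K_i$ and have a dense union.

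\medskip
The point $O_i(c)$ is the only zero of $b(\cdot,c)$ in $K_i$, so it is continuous in $c$. It is an interior point of $K_i$. Large balls are traps, and $V_c(O_i(c),y)\to\infty$ as $|y|\to\infty$, uniformly in $c$. Also, $V_c(y,O_j(c))=0$ for $y\in\overline{D_j(c)}$. We write $V_{ij}(c)=V_c(O_i(c),O_j(c))$.

For $S\subset\{1,\dots,n\}$, let $G_S$ be the union of the interiors of all the traps that avoid $K_j$, $j\notin S$, and let $G_i=G_{\{i\}}$. A finite union of traps is a trap, so each compact subset of $G_S$ lies in the interior of one such trap. This trap cannot meet $D_j(c)$, $j\notin S$. Hence
\begin{equation}\label{GS}
G_S\subset\bigcup_{j\in S}\overline{D_j(c)},\qquad G_S\cap\overline{D_j(c)}=\emptyset\quad\text{for }j\notin S.
\end{equation}

\noindent{\bf Assumption B.} For each $i$ there is $c_i^0\in I$ such that $g(z_i)=c_i^0$, where $z_i=O_i(c_i^0)$, and one of the following holds. Either $g$ is constant on $K_i$, or, for some inner product and some $\mu>0$, $L\ge0$, $0\le\kappa<1$,
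\[
(x-z_i)\cdot b(x,c)\le-\mu|x-z_i|^2+L|c-c_i^0||x-z_i|,\qquad L|g(x)-c_i^0|\le\kappa\mu|x-z_i|
\]
for $x\in K_i$, $c\in I$.

\medskip
If $O_i$ does not move with $c$ and the fields contract to it as in \cite{FK2}, then $L=0$ and every continuous $g$ is allowed. Assumptions A and B are in force from now on.

Let $\dot\varphi_s=b(\varphi_s,Y_s)$, $\varphi_0=X_0$. By Gronwall's lemma and the exponential martingale inequality, for all $T,\rho>0$ there is $m'>0$ such that, for small $\e$,
\begin{equation}\label{close}
\PP_{t,x}\bigl(\sup_{s\le T\wedge t}|X_s-\varphi_s|>\rho\bigr)\le e^{-m'/\e^2}.
\end{equation}

\begin{lemma}\label{ltrap}
For each trap $K$ there is $m>0$ such that, for small $\e$, all $t$ and all $x\in K$,
\[
\PP_{t,x}\bigl(X_s\in K\text{ for }1\le s\le t\wedge T^\e(m)\bigr)\ge1-e^{-m/\e^2}.
\]
If $x$ is restricted to a compact subset of the interior of $K$, then, with a smaller $m$, we may replace $1\le s$ by $0\le s$.
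\end{lemma}
\begin{proof}
The controlled trajectories on $[0,2]$ that start in $K$ form a compact family. So on $[1,2]$ they stay at a positive distance from the complement of $K$, and in the second case they do so on $[0,2]$. Apply (\ref{close}) at the times $0,1,2,\dots$ and take $m=m'/3$.
\end{proof}

We fix one value of $m$ that serves for $K_1,\dots,K_n$.

\begin{lemma}\label{linit}
If $\e\to0$, $t\to\infty$ and $t\le T^\e(m)$, then $X_t\to z_i$ in $\PP_{t,x}$-probability and $u^\e(t,x)\to c_i^0$, uniformly in $x\in K_i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{ltrap} and the Markov property, it suffices to take $t=T$ and to let first $\e\to0$ and then $T\to\infty$. If $g$ is constant on $K_i$, then $\sup_s|Y_s-c_i^0|\to0$ in probability by Doob's inequality. So $X$ follows the flow of $b(\cdot,c_i^0)$.

In the other case put $v(s)=\EE|X_s-z_i|^2$. By Jensen's inequality,
\[
L^2\EE|Y_s-c_i^0|^2\le L^2\EE|g(X_T)-c_i^0|^2\le\kappa^2\mu^2v(T)+o(1).
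\]
The It\^o formula then gives $v'(s)\le-\mu v(s)+\kappa^2\mu v(T)+o(1)$ on $[1,T]$. Hence $(1-\kappa^2)v(T)\le Ce^{-\mu T}+o(1)$.
\end{proof}

Put $c_i^\e(t)=u^\e(t,z_i)$. The next lemma shows that the solution remains flat on $K_i$ at all later times.

\begin{lemma}\label{lflat}
If $\e\to0$ and $t\to\infty$ in any manner, then $u^\e(t+s,x)-c_i^\e(t)\to0$ uniformly in $x\in K_i$ and $0\le s\le T^\e(m)/2$.
\end{lemma}
\begin{proof}
Let $J(t)$ be the smallest interval containing $u^\e(t,K_i)$, and let $\omega=|I|e^{-m/\e^2}$. By Lemma~\ref{ltrap},
\begin{equation}\label{nest}
J(t+s)\subset J(t)+[-\omega,\omega],\qquad1\le s\le T^\e(m).
\end{equation}
So it is enough to show that $|J(t)|\to0$.

In the variables $(t/\e^2,x/\e^2)$, equation (\ref{pde}) is a linear uniformly parabolic equation with bounded coefficients. Apply the Krylov--Safonov Harnack inequality \cite{KS} along a chain of $O(r/\e^2)$ unit cylinders. A nonnegative solution $v$ of this linear equation in $[t-1,t+r]\times B_{2r}(O)$ then satisfies
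\begin{equation}\label{harn}
v(t+r,\cdot)\ge e^{-C_0r/\e^2}v(t,O)\quad\text{on }B_r(O)
\end{equation}
for small $\e$, where $C_0$ does not depend on $r$. Fix $r$ such that $C_0r<m/2$ and $B_{2r}(O_i(c))\subset K_i$ for all $c$. By compactness, there are $T,\delta>0$ such that, for every $c$, each solution of $\dot\varphi=b(\varphi,c(s))$ with $\varphi_0\in K_i$, $c(s)\in I$ and $|c(s)-c|\le2\delta$ is in $B_{r/2}(O_i(c))$ at time $T$.

Suppose that $J(t)=[\alpha,\beta]$ has length at most $\delta$, and put $T_1=T+3+r$. The functions $\beta+\omega-u^\e$ and $u^\e-\alpha+\omega$ are nonnegative on $[t+1,t+T_1]\times K_i$. One of them, say $v$, is at least $|J(t)|/2$ at $(t+2,O_i(\alpha))$. Under $\PP_{t+T_1,x}$, $x\in K_i$, the point $X_{T+1}$ lies in $B_r(O_i(\alpha))$ with probability at least $1/2$. It lies outside $K_i$ with probability at most $e^{-m/\e^2}$. Together with (\ref{harn}), this gives
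\[
v(t+T_1,x)\ge\tfrac14e^{-C_0r/\e^2}|J(t)|-\omega,\qquad |J(t+T_1)|\le\bigl(1-\tfrac14e^{-C_0r/\e^2}\bigr)|J(t)|+3\omega.
\]
Thus, for each $\delta'\in(0,\delta]$ and small $\e$, the bound $|J|\le\delta'$ passes from $t$ to $t+T_1$. It holds at some fixed time by Lemma~\ref{linit}, and (\ref{nest}) covers the intermediate times.
\end{proof}

The frozen large deviation estimates remain true as long as the martingale $Y$ stays close to a constant.

\begin{lemma}\label{lld}
Fix $c\in I$ and $\gamma>0$, and let $\zeta=\inf\{s:|Y_s-c|\ge\delta\}$.

(a) Let $F$ be compact, $O$ an equilibrium of $b(\cdot,c)$, $y\in\R^d$ and $\rho>0$. For each large $T$, all small $\delta$ and then all small $\e$,
\[
\PP_{t,x}(\zeta\le T\text{ or }|X_T-y|<\rho)\ge e^{-[V_c(x,O)+V_c(O,y)+\gamma]/\e^2},\qquad x\in F,\ t\ge T.
\]

(b) Let $\psi=V_c(O_i(c),\cdot)$ and $\ell>0$. For all small $\delta$ and then all small $\e$,
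\[
\PP_{t,x}(\psi(X_s)\ge\ell\text{ for some }s\le\tau\wedge\zeta)\le\tau^Ne^{-[\ell-\psi(x)-\gamma]/\e^2},\qquad x\in\R^d,\ 1\le\tau\le t.
\]

(c) The function $V_c(O_i(c),y)$ is continuous in $(c,y)$.
\end{lemma}
\begin{proof}
(a) Join $x$ to $y$ through $O$ by a path $\varphi$ whose action is at most $V_c(x,O)+V_c(O,y)+\gamma/2$. Since $F$ is compact and the path may wait at $O$, we can use one duration $T$ and one Lipschitz constant for all $x\in F$. Put
\[
\xi_s=\sigma^{-1}(X_s,Y_s)(\dot\varphi_s-b(X_s,Y_s))\mathbf 1_{s<\zeta}.
\]
Let $\mathrm Q$ be the Girsanov measure under which $\widetilde W=W-\e^{-1}\int\xi\,ds$ is a Wiener process. With $\mathrm Q$-probability tending to one, $|X-\varphi|\le\e^{1/2}$ on $[0,T\wedge\zeta]$ and $|\int_0^T\xi\,d\widetilde W|\le\e^{-1/2}$. On this event $\frac12\int_0^T|\xi|^2ds$ exceeds the action by at most $C(\delta+\e^{1/2})$. The formula for $d\PP/d\mathrm Q$ gives (a).

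(b) The function $\psi$ is Lipschitz continuous and satisfies
\[
b(x,c)\cdot\nabla\psi+\tfrac12\nabla\psi\cdot a(x,c)\nabla\psi\le0\quad\text{a.e.}
\]
The left side is convex in $\nabla\psi$. So for each $\gamma_1>0$ a mollification $\widetilde\psi$, with $|\widetilde\psi-\psi|\le\gamma_1$, satisfies this inequality with $\gamma_1$ on the right. For small $\delta$ and $\e$, the process $\exp([\widetilde\psi(X_s)-2\gamma_1s]/\e^2)$ stopped at $\zeta$ is then a supermartingale.

Let $s^*$ be the first time when $\psi(X_s)\ge\ell$. Call an integer time \emph{marked} if $X$ is within $\rho$ of an equilibrium of $b(\cdot,c)$ at that time. Every trajectory of $b(\cdot,c)$ that starts in the compact set $\{\psi\le\ell\}$ is within $\rho/2$ of an equilibrium at some positive integer time not exceeding some $T_0$. Let $T$ be a large multiple of $T_0$ and apply (\ref{close}) repeatedly. For small $\delta$, outside an event of probability at most $\tau e^{-\ell/\e^2}$, every interval of length $T$ in $[0,s^*\wedge\zeta\wedge\tau]$ contains a marked time.

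Suppose that this is so and that $s^*\le\tau\wedge\zeta$. Let $s_1$ be the first marked time, $s_1'$ the last time up to $s^*$ marked by the same equilibrium, $s_2$ the next marked time, and so on. We get $k\le N$ pairs. The intervals $[0,s_1],[s_1',s_2],\dots,[s_k',s^*]$ have length at most $T$, and the increments of $\psi(X)$ over them add up to at least $\ell-\psi(x)-CN\rho$.

For fixed integers $s_l,s_l'$, the product of the ratios of the supermartingale over these intervals has expectation at most one. So this event has probability at most
\[
\exp\bigl(-[\ell-\psi(x)-CN\rho-2(N+1)(T+1)\gamma_1]/\e^2\bigr).
\]
There are at most $C(T)\tau^N$ choices of the integers. It remains to choose $\rho$, $T$, $\gamma_1$ and $\delta$, in this order.

(c) Upper semicontinuity follows by fixing a path. The proofs of (a) and (b) also apply when $Y$ is replaced by a constant $c'$ close to $c$. Start that process at $O_i(c')$. Apply (a) at the level $c'$, and (b) at the level $c$ with $\ell=\psi(y)-C\rho$. This gives
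\[
V_{c'}(O_i(c'),y)\ge\psi(y)-C\rho-\psi(O_i(c'))-2\gamma,
\]
which proves lower semicontinuity.
\end{proof}

\begin{lemma}\label{lexit}
Let $F$ be compact and $\gamma>0$. With probability tending to one, uniformly in $x\in F$ and $t\ge T^\e(\gamma)$, the process enters $\bigcup_jK_j$ before the time $T^\e(\gamma)$.
\end{lemma}
\begin{proof}
Take a large ball $\mathcal B\supset F$. By Lemma~\ref{ltrap}, after decreasing $\gamma$, we may ignore the event that $X$ leaves $\mathcal B$ before $T^\e(\gamma)$. Each point lies in some $\overline{D_j(c)}$. So Lemma~\ref{lld}(a) and the compactness of $I$ give $T$ and $\delta$ with the following property. From any point of $\mathcal B$, with probability at least $e^{-\gamma/2\e^2}$, within time $T$ either $X$ enters $\bigcup_jK_j$ or $Y$ moves by $\delta$.

Let $\vartheta$ be the first time when $X$ enters $\bigcup_jK_j$ or leaves $\mathcal B$. By Doob's inequality, $Y$ moves by $\delta$ during $[kT,(k+1)T]$ with probability at most $\delta^{-2}\EE(Y_{(k+1)T}-Y_{kT})^2$. Summing over $k$ with $(k+1)T\le t$, we get
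\[
e^{-\gamma/2\e^2}\sum_k\PP(\vartheta>kT)\le1+|I|^2/\delta^2.
\]
Hence $\PP(\vartheta\ge T^\e(\gamma))\to0$.
\end{proof}

Fix $\lambda_0\in(0,m)$ and $\bc=(c_1,\dots,c_n)\in I^n$. Call a sequence of pairs $(\e,t)$ \emph{admissible} if
\[
\e\to0,\qquad\liminf\e^2\ln t\ge\lambda_0,\qquad c_j^\e(t)\to c_j\quad\text{for all }j.
\]
By Lemma~\ref{lflat}, it stays admissible when $t$ is shifted in either direction by at most $T^\e(\lambda_0/2)$.

If admissible sequences exist, let $\ou(x)$ and $\uu(x)$ be the largest and the smallest of the limits of $u^\e(t,y)$ along admissible sequences with $y\to x$. A diagonal argument shows that they are attained, that $\ou$ is upper semicontinuous and that $\uu$ is lower semicontinuous. If $\ou<\alpha$ on a compact set, then far enough along any admissible sequence we have $u^\e<\alpha$ on this set at all the shifted times. The analogous statement holds for $\uu$.

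\begin{lemma}\label{lhull}
On $G_S$ we have $\min_{j\in S}c_j\le\uu\le\ou\le\max_{j\in S}c_j$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{ltrap} and \ref{lexit} with a small $\gamma$, a process that starts in a compact subset of $G_S$ enters $\bigcup_{j\in S}K_j$ before $T^\e(\gamma)$ with probability tending to one. Stop the martingale $Y$ there and use Lemma~\ref{lflat}.
\end{proof}

\section{Stationary Profiles and Transition Exponents}\label{sprof}

Let $i\ne j$. Consider a set which, in some $C^2$ coordinates $x=(x_1,x')$ defined near its closure, has the form $\Pi=\{|x_1|\le1,\ |x'|<R\}$. In these coordinates we treat $b$ as a vector, $a$ as a contravariant tensor and $p$ as a covector, so that the function (\ref{h}) is invariantly defined. We call $\Pi$ a \emph{gate from $i$ to $j$} if there is a continuous positive definite matrix $a_0(x)$ on $\overline\Pi$ such that the following conditions hold for all $c\in I$, with
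\[
f(x,p,c)=(p\cdot a_0(x)p)\,h(x,p,c).
\]
\begin{itemize}
\item[(G1)] $\Pi$ avoids $K_1,\dots,K_n$. The closure of the left face $\{x_1=-1\}$ lies in $G_i$, and that of the right face $\{x_1=1\}$ lies in $G_j$.
\item[(G2)] There is $\mu>0$ such that $f(y,p,c)-f(x,p,c)\ge\mu|p|^2$ whenever $x,y\in\Pi$, $y_1-x_1>|y'-x'|$ and $p=(y_1-x_1,\,x'-y')$.
\item[(G3)] If $|x'|$ is close to $R$ and $\nu=(0,x')$, then $b(x,c)\cdot\nu<0$, and $f(x,p+s\nu,c)\le f(x,p,c)$ for $s\ge0$, $p_1\ne0$.
\end{itemize}
If $a$ does not depend on $u$, we can take $f=b\cdot p$. Then (G2) is the usual cone condition near a saddle, and (G3) says that the drift enters $\Pi$ through its side. For $d=1$, (G2) says that $a_0b/a$ increases in $x$ at a positive rate, and (G3) is void.

Reversing $x_1$ turns $\Pi$ into a gate from $j$ to $i$. For $R'$ close to $R$, the set $\{|x_1|\le1,|x'|\le R'\}$, together with traps that contain its two faces in their interiors, is a trap. Therefore
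\begin{equation}\label{gateG}
\Pi\subset G_{\{i,j\}}.
\end{equation}

Let $c,c'\in I$ and $c_\theta=c+\theta(c'-c)$. Denote by $H_{\alpha\beta}(x,p)$ the mean of $h(x,p,c_\theta)$ over $\theta\in[\alpha,\beta]$; for $\alpha=\beta$ it is $h(x,p,c_\alpha)$. Below, $x$ is an interior point of $\Pi$, and $\phi\in C^2$ satisfies $\phi(x)=0$ and $p=\nabla\phi(x)\ne0$.

An upper semicontinuous function $w:\Pi\to[0,1]$ is a \emph{subsolution} for $(c,c')$ if
\[
\alpha\le w(x)=\beta\ \text{ and }\ w<\alpha\text{ on }\{\phi<0\}\text{ near }x\quad\Longrightarrow\quad H_{\alpha\beta}(x,p)\ge0.
\]
A lower semicontinuous function $v:\Pi\to[0,1]$ is a \emph{supersolution} if
\[
\alpha=v(x)\le\beta\ \text{ and }\ v>\beta\text{ on }\{\phi>0\}\text{ near }x\quad\Longrightarrow\quad H_{\alpha\beta}(x,p)\le0.
\]
A \emph{profile} is a subsolution $\Theta$, equal to $0$ on the left face, whose lower semicontinuous envelope $\Theta_*$ is a supersolution equal to $1$ on the right face.

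Fix a finite family of gates, each taken with both orientations. Once the profiles $\Theta_{c,c'}$ are known to exist, let $E_j(c,c')$ be the closure of the union of $D_j(c)$ and of the sets $\{\Theta_{c,c'}>0\}$ in all the gates that lead to $j$. Define
\begin{equation}\label{M}
M_{ij}(c,c')=V_c\bigl(O_i(c),E_j(c,c')\bigr),\qquad i\ne j.
\end{equation}

\begin{theorem}\label{tprofile}
(a) In each gate there is exactly one profile $\Theta_{c,c'}$ for each $(c,c')\in I^2$.

(b) Let $\Pi$ be a gate from $i$ to $j$, and let $\ou,\uu$ correspond to a vector $\bc$ with $c_i=c\ne c'=c_j$. Then on $\Pi$ the functions $\ou$ and $\uu$ are the upper and lower semicontinuous envelopes of $c+(c'-c)\Theta_{c,c'}$.

(c) The functions $M_{ij}$ are positive and continuous on $I^2$, and $M_{ij}(c,c)=V_{ij}(c)$. If $c'$ lies between $c$ and $c''$, then $M_{ij}(c,c'')\le M_{ij}(c,c')$.
\end{theorem}

The proof rests on two lemmas. In the setting of (b), let $w$ and $v$ be the larger and the smaller of $(\ou-c)/(c'-c)$ and $(\uu-c)/(c'-c)$. By Lemma~\ref{lhull} and (\ref{gateG}), they take values in $[0,1]$, vanish on the left face and equal $1$ on the right face.

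\begin{lemma}\label{lbar}
The function $w$ is a subsolution and $v$ is a supersolution.
\end{lemma}
\begin{proof}
The two statements are symmetric, so we consider $w$ and work in the original coordinates. The function $U^\e=(u^\e-c)/(c'-c)$ solves (\ref{pde}) with the coefficients evaluated at $c_{U^\e}$. Suppose that the condition fails at $x_0$ for some $\phi$ and $\alpha\le\beta=w(x_0)$. Then, for a small $\kappa>0$, the function
\[
F(\theta)=-2\int_0^\theta\bigl(h(x_0,p,c_z)+\kappa\bigr)dz
\]
satisfies $F(\beta)>F(\alpha)$ if $\alpha<\beta$, and $F'(\beta)>0$ if $\alpha=\beta$. In both cases there is $\beta'>\beta$ such that
\begin{equation}\label{Fmin}
\min_{[\beta,\beta']}F>F(\alpha')\quad\text{for all }\alpha'<\alpha\text{ close to }\alpha.
\end{equation}

Put $\psi(s,x)=\phi(x)+|x-x_0|^2+r^2/3-\nu s$. Choose $r$ so that, on the closed ball $\mathcal B$ of radius $r$ around $x_0$, we have $w<\beta'$, $w<\alpha$ on $\{\phi<0\}$, $\nabla\psi\ne0$, and
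\[
|h(x,\nabla\psi,c_\theta)-h(x_0,p,c_\theta)|\le\kappa/2\quad\text{for }0\le\theta\le\beta'.
\]
Choose $\nu>0$ with $\nabla\psi\cdot a\nabla\psi\ge4\nu/\kappa$ there. Let $s_1=2r^2/(3\nu)$. On the parabolic boundary of $[0,s_1]\times\mathcal B$, the inequality $\psi\le0$ implies $\phi\le-r^2/3$. Also, $\psi(s_1,x_0)<0$.

Take $\alpha'>0$ as in (\ref{Fmin}) and such that $w<\alpha'$ on the compact set $\mathcal B\cap\{\phi\le-r^2/3\}$. Let $\theta_0$ be the largest minimizer of $F$ on $[\alpha',\beta']$. Then $\theta_0<\beta$, and $P=F-F(\theta_0)$ is positive on $(\theta_0,\beta']$. The solution of $q'=P(q)$, $q(0)=\beta'$, is increasing on $(-\infty,0]$ and tends to $\theta_0$ at $-\infty$.

Let $Q=q(\min(\psi,0)/\e^2)$. Where $\psi<0$, with the coefficients evaluated at $(x,c_Q)$,
\begin{align*}
&Q_s-\tfrac{\e^2}2\mathrm{tr}(aD^2Q)-b\cdot\nabla Q\\
&\quad=\frac{P(Q)}{\e^2}\Bigl[-\nu+(\nabla\psi\cdot a\nabla\psi)\bigl(h(x_0,p,c_Q)+\kappa-h(x,\nabla\psi,c_Q)\bigr)+O(\e^2)\Bigr]>0.
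\end{align*}
Take an admissible sequence and points $y\to x_0$ with $U^\e(t,y)\to\beta$. Eventually $U^\e(t-s_1+s,x)$ is less than $\beta'$ in the cylinder and less than $Q$ on its parabolic boundary. At a first point of contact with $Q$ we would have $\psi<0$, and the coefficients for the two functions would coincide. This contradicts the last inequality. Hence $U^\e(t,y)<Q(s_1,y)\to\theta_0<\beta$, which is impossible.
\end{proof}

\begin{lemma}\label{lcomp}
Let $w$ be a subsolution for $(\tilde c,\tilde c')$ equal to $0$ on the left face, and $v$ a supersolution for $(c,c')$ equal to $1$ on the right face. Put $\Delta=|c-\tilde c|+|c'-\tilde c'|$. There is a constant $C$, depending only on the coefficients and the gate, such that $w(x)\le v(y)$ whenever
\[
y_1>x_1\quad\text{and}\quad\Phi(x,y):=\tfrac12\bigl((y_1-x_1)^2-|y'-x'|^2\bigr)>C\Delta^2.
\]
\end{lemma}
\begin{proof}
Suppose that $w(x^0)>v(y^0)$, $y^0_1>x^0_1$ and $\Phi(x^0,y^0)>0$. Let $\chi(x')\ge0$ be a smooth nondecreasing function of $|x'|$ that tends to infinity as $|x'|\to R$. We take it to vanish at $(x^0)'$, at $(y^0)'$ and outside the region where (G3) holds. For a small $\eta>0$, maximize
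\[
\Phi(x,y)-\chi(x')-\chi(y')\quad\text{over}\quad\{y_1\ge x_1,\ w(x)-v(y)\ge\eta\}.
\]
By semicontinuity, the maximum is attained at some $(x,y)$, and there $\Phi(x,y)\ge\Phi(x^0,y^0)$. In particular, $y_1-x_1>|y'-x'|$. Put $\alpha=v(y)$ and $\beta=w(x)$. Since $\beta>0$ and $\alpha<1$, both points are interior.

Let $p=(y_1-x_1,x'-y')$. At the points near $x$ where the maximized function is larger, we must have $w<\alpha+\eta$. The subsolution condition therefore applies with a covector $p+s(0,x')$, $s\ge0$. By (G3), the mean of $f(x,p,\tilde c_\theta)$ over $[\alpha+\eta,\beta]$ is nonnegative.

In the same way, $v>\beta-\eta$ at the points near $y$ where the maximized function is larger. The supersolution condition applies with $p-s(0,y')$. By (G3), the mean of $f(y,p,c_\theta)$ over $[\alpha,\beta-\eta]$ is nonpositive.

The two intervals are translates of each other, and $f$ is Lipschitz continuous in $c$ with constant $C|p|$. So (G2) gives $\mu|p|^2\le C(\Delta+\eta)|p|$. Since $2\Phi(x^0,y^0)\le|p|^2$, the lemma follows when $\eta\to0$.
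\end{proof}

\begin{proof}[Proof of Theorem~\ref{tprofile}]
Let $e_1=(1,0)$. For two profiles, Lemma~\ref{lcomp} gives $\Theta(x)\le\widetilde\Theta(x+re_1)$ for $r>0$. Letting $r\to0$ and exchanging the profiles proves uniqueness.

For the functions $w\ge v$ of Lemma~\ref{lbar} we get $w(x-re_1)\le v(x)$. Hence $w_*=v$, so $w$ is a profile, and (b) follows. This also proves existence for $c\ne c'$: take $g$ constant on each $K_l$, equal to $c$ on $K_i$ and to $c'$ on $K_j$. By Lemma~\ref{linit}, the pairs $(\e,T^\e(\lambda_0))$ are admissible.

For $c=c'$, the profile is the indicator of $\overline{D_j(c)}$. Indeed, this set and the complement of its interior are closed and invariant under $b(\cdot,c)$, which gives the required signs of $b\cdot p$. The values on the faces follow from (\ref{GS}). Thus $E_j(c,c)=\overline{D_j(c)}$ and $M_{ij}(c,c)=V_{ij}(c)$.

By Lemma~\ref{lcomp} with $y=x+re_1$, the Hausdorff distance between $\{\Theta_{c,c'}>0\}$ and $\{\Theta_{\tilde c,\tilde c'}>0\}$ is $O(\Delta)$. Together with Lemma~\ref{lld}(c), this proves that $M_{ij}$ is continuous. It is positive because $O_i(c)$ is asymptotically stable and is not in $E_j(c,c')$.

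Finally, let $c'-c=k(c''-c)$ with $0<k\le1$. Then $k\Theta_{c,c'}$ is a subsolution for $(c,c'')$, so $k\Theta_{c,c'}\le\Theta_{c,c''}$ and $E_j(c,c')\subset E_j(c,c'')$. For $k=0$ this inclusion holds by definition.
\end{proof}

\section{A General Result for Any Number of Equilibria}\label{sgen}

The gates need not cover the separatrices. In particular, they need not contain the points where three or more basins meet. We only require that the cheapest transitions go through them. For a nonempty proper subset $S$ of $\{1,\dots,n\}$, let $Z_S$ be the complement of the union of $G_S$, the sets $G_j$ with $j\notin S$, and the gates from an element of $S$ to an element outside $S$. This set is closed.

\medskip\noindent{\bf Assumption C.} For all such $S$, all $i\in S$ and all $c\in I$,
\[
V_c(O_i(c),Z_S)>\min_{j\notin S}V_{ij}(c).
\]

By Lemma~\ref{lld}(c), the difference of the two sides is bounded below by some $\eta_0>0$.

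For $\eta>0$ put $\tau=T^\e(\eta/8N)$. Define two Euler schemes for (\ref{ode}) by $C_i^\pm(0)=c_i^0\pm\eta$ and
\begin{equation}\label{scheme}
\begin{aligned}
C_i^\pm(k+1)&=C_i^\pm+\tau\sum_{j\ne i}q_{ij}^\pm\,(C_j^\pm-C_i^\pm),\\
q_{ij}^\pm&=\exp\Bigl(-\frac{M_{ij}(C_i^\pm,C_j^\pm)\mp\eta\,\mathrm{sgn}(C_j^\pm-C_i^\pm)}{\e^2}\Bigr),
\end{aligned}
\end{equation}
where the right sides are evaluated at step $k$. Thus $C^+$ slightly favors upward motion and $C^-$ slightly favors downward motion. For small $\eta$ and $\e$, each new value is a convex combination of the old ones.

\begin{theorem}\label{tmain}
Let Assumptions A, B and C hold, and let the $c_i^0$ be interior points of $I$. For every sufficiently small $\eta>0$, all $0<\lambda_0<\Lambda$ and every compact $F\subset G_i$, there is $\e_0>0$ such that
\[
C_i^-(\lfloor t/\tau\rfloor)-\eta\le u^\e(t,x)\le C_i^+(\lfloor t/\tau\rfloor)+\eta
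\]
whenever $\e\le\e_0$, $x\in F$ and $T^\e(\lambda_0)\le t\le T^\e(\Lambda)$.
\end{theorem}
\begin{proof}
We prove the upper bound. The lower one follows by changing the sign of $u^\e$. Write $C=C^+$. Put
\[
\lambda_1=\tfrac12\min(m,\min M_{ij}),\qquad\gamma=\eta/8,\qquad\omega=e^{-(\Lambda+1)/\e^2},
\]
and take $\eta<\min(1,\eta_0,\lambda_1/2)$. Note that $\tau^N=T^\e(\gamma)$. Choose $r$ so that, for all $c$, $B_{2r}(O_j(c))\subset K_j$ and $V_c(O_i(c),\cdot)$ oscillates by at most $\gamma$ on each ball of radius $2r$.

We claim that, for small $\e$, all $j$ and all $1\le k\le T^\e(\Lambda)$,
\begin{equation}\label{claim}
u^\e(s,y)\le C_j(k)+k\omega\quad\text{if }k\tau\le s\le(k+1)\tau,\quad|y-O_j(c_j^\e(s))|\le r.
\end{equation}
Since $k\omega\to0$, the theorem follows from (\ref{claim}) and Lemmas~\ref{lflat} and \ref{lhull}. For $s\le T^\e(\lambda_1)$, the claim follows from Lemma~\ref{linit}, because $C(k)-C(0)\to0$ in that range.

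Suppose that the claim fails along a sequence $\e\to0$. Let $k+1$ be the first step at which it fails, say for the index $i$ at the point $(t,x)$. Below, $C_j$ means $C_j(k)$. Passing to a subsequence, we may assume that $i$ and the signs of $C_j-C_i$ are fixed, and that $c_j^\e(t)\to c_j$ and $C_j\to\hat c_j$. The pairs $(\e,t)$ are admissible, with $\lambda_1$ in place of $\lambda_0$. By Lemma~\ref{lflat}, the claim at step $k$ and its failure at step $k+1$ give
\[
c_j\le\hat c_j\quad\text{for all }j,\qquad c_i=\hat c_i=:c.
\]
Put $S=\{j:c_j=c\}$, $\psi=V_c(O_i(c),\cdot)$, and
\[
M=\min_{j\notin S}M_{ij}(c,c_j),\qquad M^+=\min_{j:\,c_j>c}M_{ij}(c,c_j).
\]
Note that $\psi(x)\le\gamma$ and $V_c(x,O_i(c))=0$.

\medskip\noindent\emph{Stopping the process.}
Let $s_0=t-(k+\frac12)\tau\in[\tau/2,3\tau/2]$. Let $\zeta$ be as in Lemma~\ref{lld}, with $\delta$ small enough for the finitely many applications below. Under $\PP_{t,x}$, stop the process at the first of the following times:
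\begin{itemize}
\item[(i)] the time $s_0+\tau/2$, or the first time when $\psi(X_s)\ge\Lambda+2$;
\item[(ii)] the time $\zeta$;
\item[(iii)] the first time $s\ge s_0$ when $|X_s-O_j(c)|\le r/2$ for some $j\in S$.
\end{itemize}
Ties are resolved in this order. Let $p_0$ be the probability of (i). Let $p_\pm$ be the probabilities of (ii) with $Y_\zeta=c\pm\delta$, and put $p=p_++p_-$. Let $p_j$ be the probability of (iii) with the index $j$.

In case (iii), the claim at step $k$ gives $Y\le C_j+k\omega$. Since $Y$ is a martingale and $C_i+k\omega\to c$,
\begin{equation}\label{mart}
u^\e(t,x)-C_i-k\omega\le\sum_{j\in S}p_j(C_j-C_i)+\tfrac52\delta p_+-\tfrac12\delta p+O(p_0).
\end{equation}

\noindent\emph{Upper bounds for the probabilities.}
Every point has zero quasi-potential to some $O_j(c)$. If $j\notin S$, the process cannot come near $O_j(c)$ before $\zeta$. So, by Lemma~\ref{lld}(a), there is $T$ such that in each period of length $T$ after $s_0$ the process stops with conditional probability at least $\tau^{-1/2}$. It therefore survives until $s_0+\tau/2$ with probability at most $\exp(-\tau^{1/2}/3T)$. Together with Lemma~\ref{lld}(b), this gives
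\begin{equation}\label{up1}
p_0=o(\omega),\qquad p_j\le e^{-[V_{ij}(c)-5\gamma]/\e^2}\quad(j\in S,\ j\ne i).
\end{equation}

If $S=\{1,\dots,n\}$, then $\ou=\uu=c$ by Lemma~\ref{lhull}, so $p=0$ for small $\e$. In this case all the terms with $M$ and $M^+$ below are absent. Otherwise, Lemma~\ref{lhull}, Theorem~\ref{tprofile}(b) and (\ref{GS}) show that
\[
\{\ou>c\}\subset Z_S\cup\bigcup_{j:\,c_j>c}E_j(c,c_j).
\]
By Assumption C, $\psi\ge M+\eta_0$ on $Z_S$. So the value $c+\delta$ can be reached only where $\psi\ge\min(M^+,M+\eta_0)-\gamma$, and Lemma~\ref{lld}(b) gives
\begin{equation}\label{up2}
p_+\le e^{-[M^+-5\gamma]/\e^2}+e^{-[M+\eta_0-5\gamma]/\e^2}.
\end{equation}

\noindent\emph{Lower bounds for the probabilities.}
There is a point $y$ with $\psi(y)<M+\gamma$ at which $\ou<c$ or $\uu>c$. To see this, take $j\notin S$ and $y_0\in E_j(c,c_j)$ with $\psi(y_0)=M$. If $y_0$ comes from a gate that leads from $S$ to $j$, take a nearby point where $(\Theta_{c,c_j})_*>0$ and use Theorem~\ref{tprofile}(b). Otherwise, by (\ref{gateG}) and (\ref{GS}), $y_0\in\overline{D_l(c)}$ for some $l\notin S$, and we take $y=O_l(c)$.

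For small $\delta$, the process cannot visit a small neighborhood of $y$ before $\zeta$. So Lemma~\ref{lld}(a) gives
\begin{equation}\label{low1}
p+p_0\ge e^{-[M+2\gamma]/\e^2}.
\end{equation}
Next, $X_{s_0-T}\in K_i$ with probability at least $1/2$. Applying Lemma~\ref{lld}(a) on $[s_0-T,s_0]$ with $y=O_j(c)$, we get
\begin{equation}\label{low2}
p_j+p+p_0\ge e^{-[V_{ij}(c)+2\gamma]/\e^2}\quad(j\in S,\ j\ne i).
\end{equation}

\noindent\emph{Comparison with the scheme.}
Write $C_i(k+1)-C_i=\mathcal U-\mathcal D$, where $\mathcal U$ collects the terms of (\ref{scheme}) with $C_j>C_i$ and $-\mathcal D$ collects those with $C_j<C_i$. In these two cases we have, respectively,
\[
\tau q^+_{ij}\ge e^{-[M_{ij}(c,\hat c_j)-7\gamma]/\e^2},\qquad\tau q^+_{ij}\le e^{-[M_{ij}(c,\hat c_j)+6\gamma]/\e^2}.
\]
We now use the monotonicity in Theorem~\ref{tprofile}(c).

If $j\in S$ and $C_j>C_i$, then $M_{ij}(c,\hat c_j)\le V_{ij}(c)$, so $p_j(C_j-C_i)=o(\mathcal U)$ by (\ref{up1}). For the index $j$ that gives $M^+$, we have $\hat c_j\ge c_j>c$ and $M_{ij}(c,\hat c_j)\le M^+$. So the first term in (\ref{up2}) is $o(\mathcal U)$. The second term is $o(p+p_0)$ by (\ref{low1}), since $\eta_0>8\gamma$.

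If $C_j<C_i$, then $c_j\le\hat c_j\le c$. For $j\in S$ this forces $\hat c_j=c$. By (\ref{low2}), the corresponding term of $\mathcal D$ is at most
\[
(p_j+p+p_0)(C_i-C_j)=p_j(C_i-C_j)+o(p+p_0).
\]
For $j\notin S$ we have $M_{ij}(c,\hat c_j)\ge M_{ij}(c,c_j)\ge M$, so the term is $o(p+p_0)$ by (\ref{low1}).

Substituting these estimates in (\ref{mart}), we obtain
\[
u^\e(t,x)-C_i-k\omega\le o(\mathcal U)-\mathcal D+o(p)-\tfrac12\delta p+O(p_0)\le\mathcal U-\mathcal D+\omega.
\]
This is (\ref{claim}) at step $k+1$ at the point $(t,x)$, a contradiction.
\end{proof}

\section{The Case of Two Equilibrium Points}\label{stwo}

Let $n=2$, and let the hypotheses of Theorem~\ref{tmain} hold with $\Delta=c_2^0-c_1^0>0$. Write
\[
M_1(\bc)=M_{12}(c_1,c_2),\qquad M_2(\bc)=M_{21}(c_2,c_1).
\]
For $b=b(x)$ the two values evolve independently until they meet \cite{FK2}. Now they are coupled, and we must follow a curve in the plane.

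A \emph{relaxation path} is a Lipschitz curve $\bc(s)$, $0\le s\le\Delta$, such that $\bc(0)=(c_1^0,c_2^0)$, $c_2(s)-c_1(s)=\Delta-s$ and, almost everywhere,
\[
0\le c_1'\le1,\qquad c_1'=1\ \text{ if }M_1<M_2,\qquad c_1'=0\ \text{ if }M_1>M_2.
\]
Thus only the value with the lower barrier moves, and the path may slide along the set $\{M_1=M_2\}$. Put
\[
s(\lambda)=\inf\{s:\min(M_1,M_2)(\bc(s))>\lambda\},
\]
with $s(\lambda)=\Delta$ if this set is empty.

\begin{theorem}\label{ttwo}
(a) A relaxation path exists. If it is unique and $s(\cdot)$ is continuous at $\lambda>0$, then
\[
\lim_{\e\downarrow0}u^\e(T^\e(\lambda),x)=c_i(s(\lambda))
\]
uniformly on compact subsets of $G_i$, $i=1,2$.

(b) Let $\chi$ be Lipschitz continuous, positive in the interior of $K_1$ and zero elsewhere. For the matrix $(1+\kappa\chi(x))a(x,u)$, the relaxation path is unique for all but countably many small $\kappa\ge0$.
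\end{theorem}
\begin{proof}
(a) Let $\eta=\eta(\e)\to0$ so slowly that the conclusion of Theorem~\ref{tmain} holds. Consider either scheme. At each step the gap $C_2-C_1$ is multiplied by $1-\tau(q_{12}+q_{21})$. Parametrize the polygon through the points $C(k)$ by the decrease $s$ of the gap. Its steps tend to zero, and
\[
\frac{dC_1}{ds}=\frac{q_{12}}{q_{12}+q_{21}}.
\]
Since $M_1$ and $M_2$ are continuous, every uniform limit of these polygons is a relaxation path. This proves existence. If the path is unique, both polygons converge to it.

The time at which a scheme reaches a given $s\in(0,\Delta)$ is, up to $\tau$, the integral over $[0,s]$ of $[(q_{12}+q_{21})(C_2-C_1)]^{-1}$, evaluated at the preceding vertex. Therefore $\e^2$ times its logarithm tends to $\max_{[0,s]}\min(M_1,M_2)$. This limit exceeds $\lambda$ if $s>s(\lambda)$. It is less than $\lambda$ if $s<s(\lambda)$, by the continuity of $s(\cdot)$ at $\lambda$. So at the time $T^\e(\lambda)$ both schemes tend to $\bc(s(\lambda))$.

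(b) For small $\kappa$ the assumptions persist. The profiles and $M_2$ do not change, since the gates avoid $K_1$ and $K_1\subset E_1$. Every path from $O_1(c)$ to $E_2$ spends a definite amount of action in a small ball around $O_1(c)$. Hence $M_1$ is strictly decreasing in $\kappa$.

Let $\kappa<\tilde\kappa$, and let $\bc$ and $\tilde\bc$ be relaxation paths for these parameters. At a common point, either $M_1<M_2$ for $\tilde\kappa$, or $M_1>M_2$ for $\kappa$. So $\tilde c_1-c_1$ is nondecreasing near each of its zeros, and $\tilde c_1\ge c_1$. For each rational $s$, the intervals spanned by the possible values of $c_1(s)$ thus have disjoint interiors for different $\kappa$. Only countably many of them can be nondegenerate.
\end{proof}

We can now describe the process itself.

\begin{theorem}\label{tdist}
Under the hypotheses of Theorem~\ref{ttwo}(a), let $x\in G_i$ and $t=T^\e(\lambda)$. The $\PP_{t,x}$-distribution of $X_t$ converges weakly to
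\[
\frac{c_2^0-c_i(s(\lambda))}{c_2^0-c_1^0}\,\delta_{z_1}+\frac{c_i(s(\lambda))-c_1^0}{c_2^0-c_1^0}\,\delta_{z_2}.
\]
\end{theorem}
\begin{proof}
By Assumption A and the It\^o formula, $\EE\exp\sqrt{1+|X_s|^2}$ is bounded uniformly in $s$ and small $\e$. Take $0<\lambda'<\min(\lambda,m)$ and apply Lemma~\ref{lexit}, with $\gamma=\lambda'/2$, from the time $t-T^\e(\lambda')$. With probability tending to one, the process is in some $K_j$ at a moment when the remaining time is between $T^\e(\lambda')/2$ and $T^\e(\lambda')$. By Lemma~\ref{linit}, it then ends near $z_j$. The weights are determined by $\EE g(X_t)=u^\e(t,x)$.
\end{proof}

\section{Examples}\label{sex}

We first show that for data of small oscillation the assumptions hold whatever the arrangement of the basins.

\begin{theorem}\label{tsmall}
Let $a,b\in C^2$, and let the condition at infinity in Assumption~A hold for $c$ near $c_*$. Let $b(\cdot,c_*)$ be a Morse--Smale field without closed orbits, with sinks $O_i$ and basins $D_i$. Suppose that, for each proper $S$ and each $i\in S$, the minimum of $V_{c_*}(O_i,\cdot)$ on the boundary of $D=\bigcup_{j\notin S}D_j$ is attained only at saddles whose unstable manifold is a curve joining a sink with index in $S$ to a sink with index outside $S$.

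Then Assumptions A and C hold for every sufficiently small interval $I$ around $c_*$. Assumption B holds for $g=c_*+\kappa g_0$ if $g_0$ is bounded and Lipschitz continuous and $\kappa$ is small.
\end{theorem}
\begin{proof}
Let $K_i$ be a small ellipsoid around $O_i$ on which the field is contracting. Assumption A follows from structural stability \cite{PM}. The map $c\mapsto g(O_i(c))$ has a fixed point $c_i^0$, and the contraction gives Assumption~B for small $\kappa$.

By transversality, the unstable manifolds of the equilibria outside $\overline D$ form a compact attractor with basin $\R^d\setminus\overline D$. A smooth Lyapunov function \cite{Co,PM} shows that each compact subset of this basin lies inside a smooth compact domain, contained in the basin, which the field enters transversally. This domain is a trap when $I$ is small. So any given compact subset of $\R^d\setminus\overline D$ lies in $G_S$ for small $I$. In the same way, any given compact subset of $D_j$ lies in $G_j$.

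At each of the saddles, choose linear coordinates in which the linearized field is $(\mu_1x_1,Bx')$, with $\mu_1>0$ and $B+B^*<0$. Take the block $\{|x_1|\le r,|x'|<r\}$ with a small $r$, and rescale it. Its faces lie in the two basins, which gives (G1). With $a_0=a(\cdot,c_*)$ we have $f(x,p,c_*)=b(x,c_*)\cdot p$, so (G2) and (G3) hold strictly at $c=c_*$. They persist for nearby $c$, because $f$ is homogeneous in $p$ and depends continuously on $c$ in $C^1(\overline\Pi\times\{|p|=1\})$.

Let $\eta_0$ be small. Remove the interiors of the gates between $S$ and its complement from the set
\[
\{y:V_{c_*}(O_i,y)\le\min_{j\notin S}V_{ij}(c_*)+\eta_0\}.
\]
What remains is compact and avoids $\partial D$, so it avoids $Z_S$ when $I$ is small. Assumption C now follows from Lemma~\ref{lld}(c).
\end{proof}

For large data the exponents can often be computed.

\begin{lemma}\label{lexpl}
(a) Let $d=1$. For $0<\theta\le1$, let $z(\theta)$ be the zero in the gate of the function $x\mapsto\int_0^\theta(b/a)(x,c_s)\,ds$. Then the left end of $\{\Theta_{c,c'}>0\}$ is $\inf_\theta z(\theta)$.

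(b) Let $d$ be arbitrary. Suppose that in the gate $a=a(x)$, $b=b_0(x)+ub_1(x)$, and $(c'-c)\,b_1(x)\cdot p\ge0$ for $p_1\ge|p'|$. Then $\Theta_{c,c'}$ is the indicator of $\overline{D_j(\bar c)}$, where $\bar c=(c+c')/2$.
\end{lemma}
\begin{proof}
(a) The zero exists and is unique by (G1) and (G2). If $z<\inf z(\theta)$, then $\mathbf 1_{x>z}$ is a supersolution. If $z>z(\theta)$ for some $\theta$, let $\theta'>0$ maximize $\int_0^{\theta'}(b/a)(z,c_s)\,ds$. Then $\theta'\mathbf 1_{x\ge z}$ is a subsolution. Apply Lemma~\ref{lcomp}.

(b) This indicator is $\Theta_{\bar c,\bar c}$. By Lemma~\ref{lcomp} it is nondecreasing in the directions $v_1>|v'|$, so every test covector satisfies $p_1\ge|p'|$. For such $p$, the mean of $b(x,c_\theta)\cdot p$ over $[\alpha,1]$ is at least $b(x,\bar c)\cdot p$, and its mean over $[0,\beta]$ is at most $b(x,\bar c)\cdot p$. So the indicator is also a profile for $(c,c')$.
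\end{proof}

Finally, we show that the shock can decide which equilibrium prevails. Let $d=1$, $a=1$, $I=[-0.1,1.1]$ and $0<\kappa<1/36$. Put
\[
b(x,u)=F(x)+\beta(u),\qquad\beta(u)=u^2-\tfrac12+\kappa\quad\text{on }I,
\]
where $F$ is odd, $F(x)=x$ on $[0,1]$ and $F(x)=\max(2-x,-2)$ for $x\ge1$. Then $|\beta|<3/4$ on $I$, and we can take $K_2=-K_1=[9/8,3]$. The interval $[-1,1]$ is a gate, and the sets $Z_S$ are empty. Let $g$ take values in $[0,1]$, with $g=0$ on $K_1$ and $g=1$ on $K_2$.

The frozen quasi-potentials are
\[
V_{12}(c)=2(1-\beta(c))^2,\qquad V_{21}(c)=2(1+\beta(c))^2.
\]
The first one decreases on $[0,1]$, and $V_{12}(0)<V_{21}(1)$. The formula of \cite[Theorem~3.1]{FK2} with these exponents would give the limit $1$ in both basins for $\lambda>V_{12}(0)$.

For $0\le c_1<c_2\le1$, let $\bar\beta$ be the mean of $\beta$ over $[c_1,c_2]$. By Lemma~\ref{lexpl}(a), applied in both orientations, the profile is a single shock at $x=-\bar\beta$. Therefore
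\[
M_1=V_{12}(c_1)-(\bar\beta-\beta(c_1))^2,\qquad M_2=V_{21}(c_2)-(\beta(c_2)-\bar\beta)^2.
\]
On the segment $c_1=0$, $c_2=y\in[0,1]$, these are
\[
M_1=2(\tfrac32-\kappa)^2-\tfrac19y^4,\qquad M_2=2(\tfrac12+\kappa+y^2)^2-\tfrac49y^4.
\]
The first is decreasing in $y$ and the second is increasing. At $y=1$ we have $M_1-M_2=\frac13-12\kappa>0$. So $M_1>M_2$ on the whole segment, which is therefore the unique relaxation path. By Theorem~\ref{ttwo},
\[
\lim_{\e\downarrow0}u^\e(T^\e(\lambda),x)=0\qquad\text{for }|x|\ge1,\quad\lambda>2(\tfrac32+\kappa)^2-\tfrac49.
\]
By Theorem~\ref{tdist}, the process ends near $z_1$, whereas the frozen quasi-potentials predict $z_2$.

\begin{thebibliography}{99}
\bibitem{BP} G. Barles, B. Perthame, Exit time problems in optimal control and vanishing viscosity method, SIAM J. Control Optim. 26 (1988).
\bibitem{Co} C. Conley, Isolated Invariant Sets and the Morse Index, CBMS Regional Conference Series 38, AMS, 1978.
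\bibitem{F77} M. Freidlin, Sublimiting distributions and stabilization of solutions of parabolic equations with a small parameter, Soviet Math. Dokl. 18 (1977).
\bibitem{FK1} M. Freidlin, L. Koralov, Nonlinear stochastic perturbations of dynamical systems and quasi-linear parabolic PDE's with a small parameter, Probab. Theory Related Fields 147 (2010); arXiv:0903.0428.
\bibitem{FK2} M. Freidlin, L. Koralov, Metastability for non-linear random perturbations of dynamical systems, Stochastic Process. Appl. 120 (2010); arXiv:0903.0430.
\bibitem{FW} M. Freidlin, A. Wentzell, Random Perturbations of Dynamical Systems, third edition, Springer, 2012.
\bibitem{Gi} Y. Giga, Viscosity solutions with shocks, Comm. Pure Appl. Math. 55 (2002).
\bibitem{IS1} H. Ishii, P. E. Souganidis, Metastability for parabolic equations with drift: part I, Indiana Univ. Math. J. 64 (2015); arXiv:1312.5504.
\bibitem{IS2} H. Ishii, P. E. Souganidis, Metastability for parabolic equations with drift: part II. The quasilinear case, Indiana Univ. Math. J. 66 (2017); arXiv:1505.02265.
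\bibitem{KT} L. Koralov, L. Tcheuko, Quasi-linear equations with a small diffusion term and the evolution of hierarchies of cycles, J. Theoret. Probab. 29 (2016).
\bibitem{KK} G. Kreiss, H.-O. Kreiss, Convergence to steady state of solutions of Burgers' equation, Appl. Numer. Math. 2 (1986).
\bibitem{KS} N. V. Krylov, M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, Math. USSR Izv. 16 (1981).
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, AMS, 1968.
\bibitem{LLS} C. Landim, J. Lee, I. Seo, Metastability and time scales for parabolic equations with drift 1 and 2, arXiv:2309.05546, arXiv:2402.07695.
\bibitem{MS} C. Mascia, M. Strani, Metastability for nonlinear parabolic equations with application to scalar viscous conservation laws, SIAM J. Math. Anal. 45 (2013); arXiv:1207.2047.
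\bibitem{Ol} O. A. Oleinik, Uniqueness and stability of the generalized solution of the Cauchy problem for a quasi-linear equation, Uspekhi Mat. Nauk 14 (1959).
\bibitem{PM} J. Palis, W. de Melo, Geometric Theory of Dynamical Systems, Springer, 1982.
\end{thebibliography}

\end{document}
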